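# The maximal number of intersection points of two curves in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$, $d_1$ and $d_2$ we determine the largest number of common points of two distinct irreducible nondegenerate curves of degrees $d_1,d_2$ in $\mathbb P^n$. For $n=4$ we prove the conjecture of Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond, including its description of the extremal pairs. The natural extension of their bound to $\mathbb P^n$ is false: for $n\ge3$, surfaces of minimal degree give the maximum for all degrees exactly when $n\in\{3,4,5,9\}$. The main tool is Bogomolov's inequality on the product of the two curves.

## 1. Introduction

We work over $\mathbb C$. Throughout, $n\ge 3$ and $C_1,C_2\subset\mathbb P^n$ are distinct reduced, irreducible, nondegenerate curves, possibly singular, of degrees $d_1,d_2\ge n$. Let $N(n;d_1,d_2)$ be the largest possible cardinality of $C_1\cap C_2$.

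### Previous results

Diaz [D] and Giuffrida independently proved that $N(3;d_1,d_2)=(d_1-1)(d_2-1)+1$. For general $n$, Giuffrida proved
$$N(n;d_1,d_2)\le(d_1-n+2)(d_2-n+2)+n-2,$$
which is sharp for $d_1=d_2=n$. Diaz proved the bound $(d_1-n+1)d_2$ for $d_1\ge n+2$. (We quote Giuffrida's results from [C+, §1].) Hartshorne and Miró-Roig [HM] treated arithmetically Cohen–Macaulay (ACM) curves in $\mathbb P^3$.

Chiantini et al. [C+] computed the maximum $B(d_1,d_2)$ for curves on a cubic surface in $\mathbb P^4$. For $d_1\le d_2$ it is
$$B(d_1,d_2)=\begin{cases}d_1(d_2-1)/2& d_1\text{ even},\\ (d_1-1)d_2/2& d_1\text{ odd},\ d_2\text{ even},\\ (d_1-1)(d_2-1)/2+1& d_1,d_2\text{ odd}.\end{cases}$$
Their Conjecture B says that this bounds all pairs in $\mathbb P^4$, and it predicts when equality holds. They proved the bound in several cases, notably when one curve is ACM, when one curve lies on a cubic surface, and for many pairs of nearby degrees. They also asked what happens in $\mathbb P^n$.

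### New results

Put
$$u_i=d_i-n+1,\qquad k=\lfloor n/2\rfloor,\qquad \tau_i=\lceil u_i/k\rceil,\qquad \Psi=\max(\tau_1u_2,\ \tau_2u_1).$$
Call a pair $(m,r)$ of positive integers *admissible* if one of the following holds:

* $(m+1)(r+1)>n+1$;
* $(m+1)(r+1)=n+1$ and $\min(m,r)=1$;
* $(m+1)(r+1)=n+1$, $\ m\mid d_1-n$ and $r\mid d_2-n$.

**Theorem 1.** *For all $n\ge3$ and $d_1,d_2\ge n$,*
$$N(n;d_1,d_2)=d_1+d_2-n+1+\Phi,\qquad\text{where}\quad \Phi=\max_{(m,r)\text{ admissible}}\Big\lceil\frac{u_1}{m}\Big\rceil\Big\lceil\frac{u_2}{r}\Big\rceil .$$

Giuffrida's bound is this expression with $m=r=1$, which is admissible only for $n=3$. The pairs $(k,1)$ and $(1,k)$ are always admissible. They contribute $\Psi$ and correspond to rational normal scrolls. The other pairs that matter correspond to inner projections of $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(r,m)$.

**Theorem 2** (Conjecture B of [C+]). *Let $n=4$. Then $|C_1\cap C_2|\le B(d_1,d_2)$. If equality holds, then one of the following is true.*

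1. *Both curves lie on a common irreducible cubic surface.*
2. *Both degrees are odd, both curves are smooth and rational, and they lie on an irreducible complete intersection of two quadrics.*
3. *$d_1=d_2=4$, and $C_1\cup C_2$ is a complete intersection of three quadrics.*

**Corollary 3.** *The maximum of $|C_1\cap C_2|$ over pairs on a common surface of minimal degree is $d_1+d_2-n+1+\Psi$.*

1. *This equals $N(n;d_1,d_2)$ for all $d_1,d_2$ if and only if $n\in\{3,4,5,9\}$.*
2. *It equals $N(n;d_1,d_2)$ whenever $n\ne8$ and $d_1,d_2\ge 5n/2$.*
3. *If $n=8$ and $d_1\equiv d_2\equiv2\pmod 4$, it is smaller than $N(8;d_1,d_2)=\frac14(d_1-2)(d_2-2)+1$.*

For example, two octics in $\mathbb P^6$ can meet in 15 points, but in at most 14 on a surface of minimal degree. The function $N$ is not monotone in the degrees: $N(14;26,34)=91$, while $N(14;27,34)=90$.

### Method

The intersection points give singular points of a natural sheaf on the product of the normalizations. We bound their number by Bogomolov's inequality, comparing the Harder–Narasimhan filtration of this sheaf with that of the restricted tangent bundle of $C_2$. Applying Bogomolov instability to special finite sets goes back to Reider [R]. The use of the restricted (co)tangent bundle is in the spirit of Gruson, Lazarsfeld and Peskine [GLP].

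Section 2 contains an arithmetic lemma and Section 3 the constructions. Sections 4–6 prove the upper bound. Sections 7 and 8 prove Corollary 3 and Theorem 2. We always write
$$P=|C_1\cap C_2|-(d_1+d_2-n+1)=|C_1\cap C_2|-d_1-u_2 .$$

## 2. An arithmetic lemma

Let $m,r\ge1$ satisfy $s:=(m+1)(r+1)-n-1\ge0$. Write
$$u_1=m(c_1-1)+1+e_1,\qquad u_2=r(c_2-1)+1+e_2,\qquad 0\le e_1<m,\quad 0\le e_2<r .$$
Thus $c_1=\lceil u_1/m\rceil$ and $c_2=\lceil u_2/r\rceil$. The divisibility conditions in the definition of admissibility say that $e_1=e_2=0$.

Since $2k\le n=mr+m+r-s\le 2mr+1$, we have $k\le mr$. Hence
$$c_1\le r\tau_1,\qquad c_2\le m\tau_2. \tag{1}$$
Also,
$$\text{if } e_1\ge c_1-1,\text{ then }(m+1,r)\text{ is admissible and has the same }c_1,c_2. \tag{2}$$
Call $(m,r)$ *exceptional* if $c_1c_2>\Psi$.

**Lemma 4.** *Let $(m,r)$ be exceptional.*

*(a) We have $c_1,c_2\ge2$, $e_1\le m-2$ and $e_2\le r-2$. In particular $m,r\ge2$.*

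*(b) If $r\le m$, then $r\le3$, $k>(r-1)m$ and $s\le m$.*

*(c) If $r\le m$, $s\ge1$ and $e_1\le c_1-2$, then $e_1+e_2\le s$.*

*Proof.* Put
$$\xi=\frac{u_1}{c_1}=m-\frac{m-1-e_1}{c_1},\qquad \eta=\frac{u_2}{c_2}=r-\frac{r-1-e_2}{c_2}.$$
Exceptionality means $c_1>\tau_1\eta$ and $c_2>\tau_2\xi$. As $\xi,\eta\ge1$, this gives $c_i\ge2$. By (1) it also gives $\xi<m$ and $\eta<r$. This proves (a).

Since $c_1>u_1\eta/k$ and $c_2>\tau_2\xi$, we have
$$k>\xi\eta>r\xi-\frac{r-1-e_2}{\tau_2}. \tag{3}$$

(b) We have $c_1\le\lceil k/m\rceil\tau_1$ and $k/m\le (r+2)/2$. Hence
$$\eta<\lceil k/m\rceil\le\lceil r/2\rceil+1 .$$
On the other hand, $c_2>\xi\ge (m+1)/2\ge(r+1)/2$. So $\eta>r-2$, which excludes $r\ge6$. For $r\le5$ we get $c_2\ge r-1$ and thus $\eta\ge r-1$. This excludes $r=4,5$ and gives $k>(r-1)m$. Now $2k\le mr+m+r-s$ gives $s\le m$ if $r=2$. If $r=3$, it gives $s\le1$ and $k=2m+1$.

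(c) If $r=3$, then $c_1>\eta\ge2$, so $3\xi\ge2m+1+e_1$. Then (3) gives $e_1+e_2\le1$.

If $r=2$, then $e_2=0$. Suppose $e_1>s$. Then $e_1\ge2$ and $c_1\ge4$, so $\xi\ge(3m+3)/4$. Now (3) gives $2k>3m+1$, contradicting $2k\le3m+2-s$. ∎

## 3. The value $\Phi$ is attained

**Scrolls.** Take $\mathbb F_0$ if $n$ is odd and $\mathbb F_1$ if $n$ is even. Let $f$ be a fibre, and let $h$ be a section with $h^2=0$ or $h^2=1$ respectively. The class $H=h+(k-h^2)f$ embeds the surface in $\mathbb P^n$ with degree $n-1$, and $H\cdot h=k$.

Put $t=\tau_1+1$. Then $d_1-tk\ge 1-h^2$. So general curves
$$C_1\in|th+(d_1-tk)f|,\qquad C_2\in|H+u_2f|$$
are smooth and irreducible, and they meet transversally. Their degrees $d_1,d_2$ exceed $n-1$, so they are nondegenerate. They meet in $d_1+tu_2$ points, so $P=\tau_1u_2$. By symmetry, $P=\Psi$ is attained.

**The case $\Phi>\Psi$.** Among the admissible pairs attaining $\Phi$, choose $(m,r)$ with $m+r$ maximal. This is possible because $c_i\ge2$ forces $m<u_1$ and $r<u_2$. By symmetry assume $r\le m$. By (2), $e_1\le c_1-2$. Lemma 4, together with admissibility when $s=0$, gives
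$$e_1+e_2\le s\le m .$$

Put $a=r+c_1$ and $b=m+c_2$. In $\mathbb P^1\times\mathbb P^1$ let $D_1=\{y=\phi(x)\}$ and $D_2=\{x=\psi(y)\}$, where $\phi,\psi$ are general maps of degrees $a,b$. These curves meet in $ab+1$ points. Let $\Sigma$ consist of

* $s-e_1-e_2$ points of $D_1\cap D_2$,
* $e_2$ general points of $D_1$, and
* $e_1$ general points of $D_2$.

The points of $\Sigma\cup(D_1\cap D_2)$ have distinct $x$-coordinates and distinct $y$-coordinates.

Let $V$ be the space of forms of bidegree $(r,m)$ in $(x,y)$ that vanish on $\Sigma=\{(x_i,y_i)\}$. As $s\le m$, it contains the multiples of $\prod_i(y-y_i)$ and of $(x-x_j)\prod_{i\ne j}(y-y_i)$ of this bidegree. So $V$ generates the ideal sheaf of $\Sigma$, and it separates any two points that lie on no ruling through $\Sigma$. Also $\Sigma$ imposes independent conditions, so $\dim V=n+1$.

Let $C_i\subset\mathbb P^n$ be the image of $D_i$ under the map given by $V$. The two images are distinct and birational to the $D_i$. They are nondegenerate because $a>r$ and $b>m$. Their degrees are
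$$am+r-(s-e_1)=d_1,\qquad br+m-(s-e_2)=d_2 .$$
The number of common points is at least
$$ab+1-(s-e_1-e_2)=d_1+d_2-n+1+c_1c_2 .$$

It remains to prove that $P\le\Phi$ for every pair of curves.

## 4. The basic inequality

### 4.1. Set-up

Let $\mathbb P^n=\mathbb PW$ be the space of lines in $W$. Let $f_i:X_i\to C_i$ be the normalization and $L_i=f_i^*\mathcal O(1)$, so that $L_i^{-1}\subset W\otimes\mathcal O_{X_i}$. Put
$$T=(W\otimes\mathcal O_{X_2})/L_2^{-1}=f_2^*T_{\mathbb P^n}(-1).$$
This bundle has rank $n$ and degree $d_2$.

We work on $X=X_1\times X_2$ and omit pullbacks from the notation. The curves $\{x\}\times X_2$ are called *vertical*. We write $\deg_1$ and $\deg_2$ for the degrees of the first Chern class on $X_1\times\{y\}$ and on $\{x\}\times X_2$. **Slopes and semistability of sheaves on $X$ always refer to the generic vertical fibre.** The largest and smallest Harder–Narasimhan slopes are denoted $\mu_{\max}$ and $\mu_{\min}$, with $\mu_{\max}(0)=-\infty$.

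The natural map $L_1^{-1}\to T$ vanishes exactly at the finitely many $(x,y)$ with $f_1(x)=f_2(y)$. Its cokernel $F$ is torsion-free of rank $n-1$, and it is not locally free at these points. We have
$$\deg_iF=d_i,\qquad \operatorname{ch}_2(F)=0 .$$
Choose one such pair $(x,y)$ over each point of $C_1\cap C_2$, and call the resulting set $Z$. Both projections are injective on $Z$.

**Lemma 5.** *If $E$ is a torsion-free sheaf on $X$ that is semistable of slope $\gamma$, then $\operatorname{ch}_2(E^{**})\le\gamma\deg_1E$.*

This fibrewise form of Bogomolov's inequality is known; compare Moriwaki [M].

*Proof.* We may assume $E=E^{**}$. Let $R$ be its rank, and suppose $c_1(E)^2<2R\operatorname{ch}_2(E)$. Bogomolov's theorem [HL, Theorem 7.3.3] gives a subsheaf $E'$ such that the class $c_1(E')/\operatorname{rk}E'-c_1(E)/R$ has positive square and positive degree on ample classes. By the Hodge index theorem, this class has positive degree on a vertical fibre. That contradicts semistability.

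Hence $2R\operatorname{ch}_2(E)\le c_1(E)^2$. The Castelnuovo–Severi inequality $c_1(E)^2\le2\deg_1E\cdot\deg_2E$ finishes the proof. ∎

**Lemma 6.** *On a smooth geometrically connected projective curve over a field, let $M\subset A\otimes\mathcal O$ be a subsheaf of a trivial bundle. Suppose $M$ is not contained in $A'\otimes\mathcal O$ for any proper subspace $A'\subset A$. Then $\deg M\le\operatorname{rk}M-\dim A$.*

*Proof.* The space $A^*$ injects into $H^0(M^*)$ and generates $M^*$ generically. So $M^*$ contains a trivial subsheaf of colength $-\deg M$. Hence $\dim A\le h^0(M^*)\le\operatorname{rk}M-\deg M$. ∎

Applying Lemma 6 to kernels and using nondegeneracy, we get:
$$\text{every quotient bundle of }(W\otimes\mathcal O_{X_i})/L_i^{-1}\text{ has degree at least its rank.} \tag{4}$$

### 4.2. Subbundles of $T$

Let $G\subsetneq T$ be a subbundle on $X_2$, of rank $r_G$. Let $\Lambda_G(y)\subset W$ be the preimage of the fibre $G_y$. It has dimension $r_G+1$. The map $L_1^{-1}\to T/G$ vanishes where $f_1(x)\in\mathbb P\Lambda_G(y)$.

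Write the divisorial part of its zero scheme as $D_G+\Delta_G$, where $\Delta_G$ is vertical and $D_G$ has no vertical component. Since $C_1$ is nondegenerate, no component has the form $X_1\times\{y\}$. It follows that $D_{G\cap G'}=\min(D_G,D_{G'})$. Put
$$a_G=\deg_1D_G,\qquad b_G=\deg_2D_G,\qquad v_G=\deg_1\Delta_G,\qquad \sigma_G=a_G-r_G .$$
All these numbers vanish for $G=0$.

The bundle $G$ injects into $F$. Its saturation $\overline G\subset F$ satisfies
$$\overline G/G=L_1^{-1}(D_G+\Delta_G)/L_1^{-1},\qquad F/\overline G=(T/G)\big/L_1^{-1}(D_G+\Delta_G). \tag{5}$$

**Lemma 7.** *(a) If $\Lambda\subset W$ has dimension at most $\ell\le n$ and $f_1^{-1}(\mathbb P\Lambda)$ has degree at least $e$, then $e-\ell\le u_1-1$.*

*(b) If $\sum_i(r_{G_i}+1)\le n$, then $v_{G_1}+\sum_i(\sigma_{G_i}-1)\le u_1-1$.*

*(c) With $m=\lfloor n/(r_G+1)\rfloor$ we have $\sigma_G\le\lceil u_1/m\rceil$. Moreover $\sigma_G\le u_1$ and $\sigma_G\le\tau_1r_G$. If $r_G<k$, then $2\sigma_G\le u_1+1$.*

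*Proof.* (a) A hyperplane through $\mathbb P\Lambda$ and $n-\ell$ further points of $C_1$ shows that $e+n-\ell\le d_1$.

(b) Apply (a) to $\sum_i\Lambda_{G_i}(y_i)$ for general points $y_i$. The divisors cut on $X_1$ by the $D_{G_i}$ over the $y_i$ are disjoint from each other and from the divisor cut by $\Delta_{G_1}$.

(c) Apply (b) to $m$ copies of $G$. For the bound $\tau_1r_G$, use (1) if $G\ne0$. ∎

### 4.3. Two filtrations

For real $\beta$, let $T_\beta$ and $T_{>\beta}$ be the Harder–Narasimhan subbundles of $T$ with slopes $\ge\beta$ and $>\beta$. Put
$$\rho(\beta)=\operatorname{rk}T_\beta,\qquad \nu=\mu_{\min}(T),\qquad K=T_{>\nu},\qquad D=D_K,\qquad b=b_K .$$
By (4), $\nu\ge1$. We have $\rho(\beta)=n$ for $\beta\le\nu$, and
$$\int_1^\infty\rho=d_2-n=u_2-1. \tag{6}$$

On the generic vertical fibre, $\mathcal O(D)$ maps nontrivially to the semistable bundle $T/K$. So $b\le\nu$.

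For each slope $\beta>\nu$ of $T$, put $b_\beta=b_{T_\beta}-b_{T_{>\beta}}\ge0$. Then $\sum b_\beta=b$. By (5) and the semistability of the graded pieces of $T$, a subsheaf $E$ of rank $R\ge1$ satisfies
$$\deg_2E\le\lfloor(R+1)\nu\rfloor-b\qquad\text{if }E\subset F/\overline K, \tag{7}$$
$$\deg_2E\le\lfloor R\beta\rfloor+b_\beta\qquad\text{if }E\subset\overline{T_\beta}/\overline{T_{>\beta}}. \tag{8}$$
For (7), take the preimage of $E$ in $T/K$. For (8), intersect $E$ with $T_\beta/T_{>\beta}$. In particular
$$\mu_0:=\mu_{\max}(F/\overline K)\le2\nu-b .$$

Let $F_\gamma$ and $F_{>\gamma}$ be the saturated subsheaves of $F$ that restrict to the Harder–Narasimhan subbundles with slopes $\ge\gamma$ and $>\gamma$ on the generic vertical fibre. Then $F_1=F$ and $\int_1^\infty\operatorname{rk}F_\gamma\,d\gamma=u_2$. Put
$$S(\gamma)=\deg_1F_\gamma-\operatorname{rk}F_\gamma .$$
Applying (4) to $F/F_\gamma$ on a general curve $X_1\times\{y\}$ gives
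$$S(\gamma)\le u_1. \tag{9}$$

For $\gamma>\mu_0$ we have $F_\gamma\subset\overline K$. For such $\gamma$, let $G(\gamma)\subset K$ be the smallest subbundle on $X_2$ whose pullback contains $F_\gamma\cap K$. Then $F_\gamma\subset\overline{G(\gamma)}$, and
$$G\subset K\ \text{ and }\ \mu_{\max}(F/\overline G)<\gamma\quad\Longrightarrow\quad G(\gamma)\subset G. \tag{10}$$

**Proposition 8.** *For $\gamma>\mu_0$ we have $S(\gamma)\le\sigma_{G(\gamma)}+v_{G(\gamma)}$. For every $\theta\ge\max(\mu_0,b+1)$,*
$$P\le\int_1^\theta S(\gamma)\,d\gamma+\int_\theta^\infty\sigma_{G(\gamma)}\,d\gamma .$$

*Proof.* Define $\widetilde K$ by $K\subset\widetilde K\subset\overline K$ and $\widetilde K/K=L_1^{-1}(D)/L_1^{-1}$. Put $\widetilde F_\gamma=F_\gamma\cap\widetilde K$, and define $\widetilde F_{>\gamma}$ in the same way.

Fix $\gamma>\mu_0$ and write $G=G(\gamma)$. Lemma 6 over the field $\mathbb C(X_2)$ gives
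$$\deg_1(F_\gamma\cap K)\le\operatorname{rk}F_\gamma-r_G .$$
The sheaf $F_\gamma/(F_\gamma\cap K)$ embeds in $\overline G/G$, which proves the first assertion. The sheaf $\widetilde F_\gamma/(F_\gamma\cap K)$ embeds in both $\overline G/G$ and $\widetilde K/K$. Its divisor is therefore at most $D_G$, and
$$\deg_1\widetilde F_\gamma-\operatorname{rk}F_\gamma\le\sigma_{G(\gamma)}. \tag{11}$$

Now filter $F$ by the $\widetilde F_\gamma$ for $\gamma>\theta$, then by $F_{>\theta}$, and then by the $F_\gamma$ for $\gamma\le\theta$. One of the successive quotients is
$$Q=F_{>\theta}/\widetilde F_{>\theta}\ \subset\ \overline K/\widetilde K=L_1^{-1}(D+\Delta_K)|_{\Delta_K}.$$
The others are torsion-free semistable sheaves $E_i$, of slopes $\gamma_i$.

The sheaf $Q$ is an iterated extension of $\deg_1Q$ line bundles on vertical fibres, each of degree at most $b$. Hence $\operatorname{ch}_2(Q)\le b\deg_1Q$. Also, at most $\deg_1Q$ points of $Z$ lie on the support of $Q$.

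At every other point of $Z$, some $E_i$ is not locally free. The length of $E_i^{**}/E_i$ is $\operatorname{ch}_2(E_i^{**})-\operatorname{ch}_2(E_i)$. Using $\operatorname{ch}_2(F)=0$ and Lemma 5, we obtain
$$\begin{aligned}|Z|&\le\deg_1Q+\operatorname{ch}_2(Q)+\sum_i\operatorname{ch}_2(E_i^{**})\\ &\le\theta\deg_1Q+\sum_i\gamma_i\deg_1E_i\\ &=\int_0^\theta\deg_1F_\gamma\,d\gamma+\int_\theta^\infty\deg_1\widetilde F_\gamma\,d\gamma .\end{aligned}$$
Subtract $d_1+u_2=\int_0^1\deg_1F_\gamma\,d\gamma+\int_1^\infty\operatorname{rk}F_\gamma\,d\gamma$ and apply (11). ∎

## 5. Pairs that exceed the scroll bound

**Proposition 9.** *Suppose $P>\Psi$, and number the curves so that $g(X_1)\le g(X_2)$. Then $X_1\cong X_2\cong\mathbb P^1$. Moreover there are a map $\phi:X_1\to X_2$ of degree $a$ and a subbundle $G\subset T$ of rank $r$, with $1\le r<k$, such that $f_1(x)\in\mathbb P\Lambda_G(\phi(x))$ for all $x$. Setting $\sigma=a-r$, $c=\mu_{\min}(G)$ and $m=\lfloor n/(r+1)\rfloor$, we have*
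$$P\le c\sigma,\qquad 1\le\sigma\le\lceil u_1/m\rceil,\qquad 2\le c\le\lceil u_2/r\rceil .$$

*Proof.* We show that $P\le\Psi$ in every other situation. We use $u_1\le k\tau_1$ and $2u_1\le n\tau_1$ throughout.

**Step 1: the case $b=0$.** Put $t=\lfloor2\nu\rfloor\ge2$. For $R\ge1$,
$$(R+1)\nu<(R+1)(t+1)/2\le Rt+1 .$$
So (7) gives $\mu_0\le t$. Since $\nu\le d_2/n$, we have $t\le2+\lfloor(u_2-1)/k\rfloor=\tau_2+1$.

As $D=0$, every $G\subset K$ has $\sigma_G\le0$. Proposition 8 with $\theta=t$, together with (9), gives $P\le\tau_2u_1$.

**Step 2: the case where $b\ge1$ and all $b_\beta\le\nu-1$.** Then $\nu\ge2$, and we may take $\theta=2\nu-1$. Let $\gamma>\theta$. The sheaf $F/\overline{T_{\gamma-\nu+1}}$ is an iterated extension of $F/\overline K$ and of the pieces in (8) with $\beta<\gamma-\nu+1$. All of these have $\mu_{\max}<\gamma$.

By (10) and Lemma 7(c), $\sigma_{G(\gamma)}\le\tau_1\rho(\gamma-\nu+1)$. Therefore
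$$P\le2(\nu-1)u_1+\tau_1\int_\nu^\infty\rho\le\tau_1\int_1^\infty\rho<\tau_1u_2 .$$

**Step 3: reductions in the remaining case.** From now on, some slope $\beta>\nu$ has $b_\beta>\nu-1$. Then $b_\beta=b=\lfloor\nu\rfloor\ge1$, and $b_{\beta'}=0$ for all other slopes $\beta'$. So $D_{T_\beta}=D$ and $D_{T_{>\beta}}=0$. Put
$$j=\lfloor\beta\rfloor\ge b,\qquad \sigma=\max_{G\subset K}\sigma_G\ge0 .$$
For $G\subset K$ we have $D_{G\cap T_\beta}=D_G$. So the maximum is attained at some $G_0\subset T_\beta$.

Since $\nu<b+1$, (7) gives $\mu_0\le b+1$. Since $\beta<j+1$, (7) and (8) give $\mu_{\max}(F/\overline{T_{>\beta}})\le j+b$. By (10), $\sigma_{G(\gamma)}\le0$ for $\gamma>j+b$. Proposition 8 with $\theta=b+1$ now gives
$$P\le(b-1)u_1+\int_b^{b+1}S+(j-1)\sigma\ \le\ bu_1+(j-1)\sigma. \tag{12}$$

Suppose $j=b$ or $\rho(\beta)\ge k$. Then (6) gives $u_2-1\ge n(b-1)+k(j-b)\ge k(b+j-2)$. So $\tau_2\ge b+j-1$, and (12) gives $P\le\tau_2u_1$.

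We may therefore assume $j>b$ and $\rho(\beta)<k$. By Lemma 7(c),
$$\sigma\le u_1,\qquad2\sigma\le u_1+1,\qquad\sigma\le\tau_1\rho(\beta). \tag{13}$$

**Step 4: the case $b\ge2$.** Let $\gamma_1$ be the largest number with $\rho(\gamma_1)\ge k$. Put
$$\lambda=\min\big(1,\ \max(2(\nu-b),\ \gamma_1-b)\big).$$
Then $\int_b^{b+\lambda}\rho\ge\lambda k$. Indeed, either $\rho=n$ on the first half of this interval, or $\rho\ge k$ on all of it.

For $b<\gamma<b+\lambda$, (9) and (13) give
$$S(\gamma)+2\sigma\le u_1+1+\tau_1k .$$

For $b+\lambda<\gamma<b+1$ we have $2\nu-b<\gamma<\beta$ and $\rho(\gamma)<k$. By (7), (8) and (10), $G(\gamma)\subset T_\gamma$. So Lemma 7(b) applies to the pair $G(\gamma),G_0$. With the first assertion of Proposition 8 it gives $S(\gamma)+\sigma\le u_1+1$. Hence
$$S(\gamma)+2\sigma\le u_1+1+\tau_1\rho(\gamma).$$

Integrating the two estimates gives
$$\int_b^{b+1}S+2\sigma\le u_1+1+\tau_1\int_b^{b+1}\rho .$$
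In (12), write $j-1=2+(b-2)+(j-b-1)$ and use (13). We obtain
$$P\le2(b-1)u_1+1+\tau_1\int_b^j\rho\le1+\tau_1\int_1^\infty\rho\le\tau_1u_2 .$$

**Step 5: a direct count when $b=1$.** Now $D$ is the graph of a map $\phi:X_1\to X_2$, of degree $a$ say. Let $G\subset T_\beta$ be the smallest subbundle with $D_G=D$. Equivalently, $G$ is the smallest subbundle such that $L_1^{-1}\to\phi^*T$ factors through $\phi^*G$. Its rank $r$ satisfies $1\le r<k$, and $\sigma=\max(0,a-r)$.

If $\sigma=0$, then (12) gives $P\le u_1$. So assume $\sigma=a-r\ge1$. Then $a\ge2$. By the Hurwitz formula and our numbering, $X_1$ and $X_2$ have the same genus $g\in\{0,1\}$. Put
$$c=\mu_{\min}(G),\qquad\varepsilon=\deg(T/G)-(n-r),\qquad v=|Z\setminus D| .$$
By (4), $\varepsilon\ge0$. Also
$$u_2-1=\deg G-r+\varepsilon\ge r(c-1)+\varepsilon. \tag{14}$$

Let $G_c$ be the last Harder–Narasimhan quotient of $G$, and let $p$ be its rank. The map $L_1^{-1}\to\phi^*G_c$ is nonzero by minimality of $G$, and it vanishes on $Z\cap D$. Since $\phi^*G_c$ is semistable, $|Z\cap D|\le d_1+ac$.

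If $g=0$, then $G_c=\mathcal O(c)^p$. The $p$ components of this map are linearly independent, again by minimality. So in this case $|Z\cap D|\le d_1+ac-p+1$, and also $\deg G\ge rc+r-p$. In both genera it follows that
$$P\le c\sigma+v-\varepsilon+g(r-1). \tag{15}$$

**Step 6: the points off $D$.** Define $G'\supset G$ by letting $G'/G$ be the Harder–Narasimhan subbundle of $T/G$ with slopes $\ge2$. Since $\nu<2$, the rank $q$ of $T/G'$ is positive. Write $\varepsilon=\varepsilon_1+\varepsilon_2$, where
$$0\le\varepsilon_1=\deg(T/G')-q<q,\qquad\varepsilon_2=\deg(G'/G)-\operatorname{rk}(G'/G)\ge\operatorname{rk}(G'/G).$$
Put $U=\ker\big(W\to H^0(T/G')\big)$ and $w=\dim U$.

Let $(x_i,y_i)$, for $1\le i\le v$, be the points of $Z\setminus D$. Let $p_i\in W$ represent $f_1(x_i)=f_2(y_i)$. As a section of $T/G$, the vector $p_i$ vanishes at the two distinct points $y_i$ and $\phi(x_i)$. All slopes of $T/G'$ are less than 2, so $p_i\in U$.

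For general $y$, put $\kappa=\dim(U\cap\Lambda_G(y))$ and $\ell=r+1-\kappa$. We have $\ell\ge1$ because $C_2$ is nondegenerate. From $U+\Lambda_G(y)\subset\Lambda_{G'}(y)$ we get $w+\ell+q\le n+1$. If $g=1$, Riemann–Roch gives $n+1-w\le h^0(T/G')=q+\varepsilon_1$. Hence
$$w-\kappa\le\varepsilon_2,\qquad g\ell\le\varepsilon_1. \tag{16}$$

*Suppose $\kappa\ge1$.* Then $\ell\le r$. Put $m_0=\lfloor(n-w)/\ell\rfloor\ge1$. If $g=1$, then $\ell\le\varepsilon_1<q$, so $m_0\ge2$.

Apply Lemma 7(a) to the sum of $U$ and $m_0$ general spaces $\Lambda_G(y)$. This gives $v+m_0a-w-m_0\ell\le u_1-1$. Since $a-\ell=\sigma+\kappa-1$, (15) and (16) give
$$P\le u_1+(c-m_0)\sigma-(m_0-1)(\kappa-1)+g(\kappa-2)\le u_1+(c-m_0)\sigma .$$

Next, $n+1\le w+(m_0+1)\ell$ and (16) give $n\le\varepsilon+(m_0+1-g)r$. With $z=c-m_0+g$, inequality (14) then yields
$$u_2-1\ge n+r(z-2).$$
There are three possibilities.

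* If $c\le m_0$, then $P\le u_1$.
* If $z\ge2$, then $P\le u_1+z\sigma\le2u_1+1+(z-2)\tau_1r\le\tau_1u_2$.
* Otherwise $z\ge1$ and $c-m_0\le1$, because $c$ is an integer when $g=0$. Then $u_2-1\ge n-r\ge k$, and so $P\le2u_1\le\tau_2u_1$.

*Suppose $\kappa=0$.* We claim that $v\le\varepsilon_2$. Let $U'$ be the span of the $p_i$, and put $U'_y=U'\cap\Lambda_G(y)$. The sum map $\bigoplus_yU'_y\to U'$ is surjective. Its kernel contains the $v$ elements
$$(p_i\text{ placed at }y_i)-(p_i\text{ placed at }\phi(x_i)).$$

These elements are independent. To see this, take a linear relation with nonempty support $I$. For each $i\in I$, the component at $y_i$ shows that $\phi(x_{i'})=y_i$ for some $i'\in I$. The $y_i$ are distinct, so by counting there is exactly one such $i'$. Then $p_{i'}$ is proportional to $p_i$, which forces $i'=i$. This contradicts $(x_i,y_i)\notin D$.

Thus $\sum_y\dim U'_y\ge v+\dim U'$. The map $U'\otimes\mathcal O\to G'/G$ is injective, and its kernel on the fibre at $y$ is $U'_y$. So the saturation of its image has degree at least $v+\dim U'$. The quotient of $G'/G$ by this saturation has degree at least its rank. This proves the claim.

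If $g=1$, then $\varepsilon_1\ge\ell=r+1$. So (15) gives $P<c\sigma$, and (14) gives $u_2>rc$. Since $1\le\sigma\le\tau_1r$, we get $P<\tau_1u_2$.

The only case left is $g=0$, where (15) gives $P\le c\sigma$. The upper bounds on $\sigma$ and $c$ come from Lemma 7(c) and (14). Finally, $c\ge2$ because $\sigma\le u_1<P$. ∎

## 6. End of the proof of Theorem 1

Proposition 9 proves the upper bound apart from the divisibility conditions. Suppose $P>\Phi$. Take the data of Proposition 9, and use the notation of Section 2 for the pair $(m,r)$.

Since $c_1c_2\ge P>\Phi$, this pair is exceptional and not admissible. Hence
$$(m+1)(r+1)=n+1,\qquad(e_1,e_2)\ne(0,0),$$
and (2) gives $e_1\le c_1-2$.

If $\sigma<c_1$, then $\sigma\le u_1/m$, and (1) gives $P\le c_2u_1/m\le\tau_2u_1$. So $\sigma=c_1$. It follows that
$$d_1=ma+\alpha,\qquad\text{where }\alpha=r+e_1\le a-2 .$$

**The linear series is a tensor product.** Let $V=W^*$, and let $E$ be the bundle of rank $r+1$ on $X_2$ with fibres $\Lambda_G(y)^*$. The map $V\otimes\mathcal O\to\phi_*L_1$ factors through $E$. Its image has rank at most $r+1$ and at least $(m+1)(r+1)$ independent sections. It has no summand of degree greater than $m$, because $d_1<(m+1)a$.

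Therefore $E\cong\mathcal O(m)^{r+1}$ and
$$V=A\otimes H^0(\mathcal O_{X_2}(m)),$$
where $A\subset H^0(\mathcal O_{X_1}(\alpha))$ is base point free of dimension $r+1$.

**Two counts of linear relations.** Let $q_i$ be the dimension of the kernel of
$$V\otimes H^0(\mathcal O_{X_i}(1))\to H^0(L_i\otimes\mathcal O_{X_i}(1)).$$

We have $\deg(T/G)=\deg E=n-r$. So $T/G\cong\mathcal O(1)^{n-r}$ by (4). Since $c\ge2$,
$$q_2=h^0(T^*(1))=n-r .$$

To compute $q_1$, write the kernel of $A\otimes\mathcal O\to\mathcal O(\alpha)$ as $\bigoplus_{i=1}^r\mathcal O(-n_i)$. Here $n_i\ge1$ and $\sum n_i=r+e_1$. Put $J=1+\#\{i:n_i\ge2\}$. Then $J\le e_1+1$, and $J=1$ exactly when $e_1=0$.

Since $\alpha+1<a$, no nonzero form of bidegree $(\alpha+1,m)$ vanishes on the graph of $\phi$. Hence
$$q_1=(m+1)\,\#\{i:n_i=1\}=n+1-(m+1)J .$$

**Exchanging the curves.** Both curves are rational, so the same argument applies with their roles exchanged. It gives an exceptional pair $(m',r')$ with $(m'+1)(r'+1)=n+1$ and remainders $e_1',e_2'$. It also gives an integer $J'\le e_2'+1$, equal to 1 exactly when $e_2'=0$, such that
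$$q_1=n-m',\qquad q_2=n+1-(r'+1)J' .$$
Comparing the two computations gives $m'+1=J(m+1)$ and $r+1=J'(r'+1)$. Hence $J=J'$.

If $J=1$, then $r=r'$ and $e_1=e_2=0$, a contradiction.

If $J\ge2$, then $r,m'\ge5$. By Lemma 4(b), applied symmetrically, $m\le3$. Now $1\le e_1\le m-2$ forces $m=3$, $e_1=1$ and $J=2$. Likewise $r'=3$ and $e_2'=1$. Thus $r=m'=7$, $n=31$ and $k=15$.

Apply (3) to $(m,r)=(3,7)$ with the indices exchanged. It gives $u_2/c_2<16/3$. Also $c_2>u_1/c_1>2$. Since $u_2=7c_2-6+e_2$, these force $c_2=3$ and $u_2=15$. But $r'=3$ and $e_2'=1$ mean that $u_2\equiv2\pmod3$. This contradiction proves Theorem 1. ∎

## 7. Proof of Corollary 3

The value $P=\Psi$ is attained on a scroll by Section 3. A surface of minimal degree is a scroll, possibly a cone, or the Veronese surface in $\mathbb P^5$. The Veronese surface is covered by part 1 below.

On the $\mathbb P^1$-bundle resolving a scroll, let the proper transform of $C_i$ meet a fibre $\sigma_i+1$ times. Lemma 7(a), applied to $k$ general rulings, gives $0\le\sigma_i\le\tau_i$. The proper transforms have intersection number
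$$d_1+d_2-n+1+\big[\sigma_1u_2+\sigma_2u_1-(n-1)\sigma_1\sigma_2\big].$$
The bracket is linear in each $\sigma_i$ and is at most $\Psi$ at the four corners of this range. So it is at most $\Psi$.

There can be one more common point if both curves pass through the vertex of a cone. In that case $u_i>(n-1)\sigma_i$ for both $i$, so the bracket is less than $u_1u_2/(n-1)\le\Psi$. This proves the first assertion.

In parts 1 and 2, we take exceptional pairs with $r\le m$, by symmetry.

1. By Lemma 4, an exceptional pair requires $k\ge3$, that is, $n\ge6$.

   For $n=9$, Lemma 4 forces $(m,r)=(3,2)$ and $u_2=2c_2-1$. Then (3) gives $\xi<5/2$, so $u_1\in\{4,7\}$. If $u_1=4$, then $c_1c_2=2c_2\le4\tau_2$. If $u_1=7$, then $c_1c_2=3c_2\le2u_2$. So no exceptional pair exists.

   For every other $n\ge6$, let $u$ be the odd member of $\{k-1,k\}$, and take $u_1=u_2=u$. Then $\Psi=u$. The pair $(u-1,2)$ is admissible and gives $u+1$.

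2. Here $\tau_1,\tau_2\ge4$. For an exceptional pair, $\xi,\eta\ge3/2$ gives $c_i\ge7$. Then $\xi,\eta\ge13/7$, which gives $c_i\ge8$. So (3) yields
$$k>\frac{r(7m+1)}8-\frac{r-1}4 .$$
For $r=3$ this contradicts $k=2m+1$. For $r=2$, together with $2k\le n\le3m+2$, it forces $m=2$ and $n=8$.

3. The pair $(2,2)$ is admissible and dominates all pairs with $m,r\ge2$. As $u_i\equiv3\pmod 4$, its value $(u_1+1)(u_2+1)/4$ exceeds $\Psi$. ∎

## 8. Proof of Theorem 2

For $n=4$ we have $d_1+d_2-3+\Psi=B(d_1,d_2)$. So the inequality follows from Corollary 3.

Assume now that $N:=|C_1\cap C_2|$ equals $B(d_1,d_2)$, and that $C=C_1\cup C_2$ lies on no irreducible cubic surface. Let $d_1\le d_2$, $d=d_1+d_2$ and $t=\lfloor d_1/2\rfloor\ge2$. Write $h_Y$ for the Hilbert function of a scheme $Y$.

Forms that vanish on $C_1$ have $N$ prescribed zeros on $X_2$. Hence
$$h_{C_1}(t)\le td_1+1,\qquad h_C(t)-h_{C_1}(t)\le\max(0,\ td_2-N+1). \tag{17}$$

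Every quadric containing $C$ is irreducible. Any two such quadrics meet in an integral quartic surface, since otherwise $C$ would lie on a cubic component. So if $h_C(2)\le12$, then $C$ lies on a complete intersection curve of three quadrics. In that case $d=8$ and we are in case 3. Conversely, if $d=8$, then $N=6$ and (17) gives $h_C(2)\le12$.

We may therefore assume $d\ge9$ and $h_C(2)\ge13$.

Let $\Gamma=\Gamma_1\cup\Gamma_2\subset\mathbb P^3$ be a general hyperplane section of $C$. We use three known facts.

* $\Gamma$ is in linearly general position, and its monodromy group is $S_{d_1}\times S_{d_2}$ [C+, Lemma 5.11].
* (Castelnuovo.) If at least nine points in linearly general position in $\mathbb P^3$ impose at most seven conditions on quadrics, then they lie on a twisted cubic.
* If the general hyperplane section of a reduced curve of degree at least 8 in $\mathbb P^4$ lies on a twisted cubic, then the curve lies on a surface of minimal degree. This is [C+, Proposition 5.20], a consequence of a theorem of Huneke and Ulrich.

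Thus $\Gamma$ lies on no twisted cubic, and $h_\Gamma(2)\ge8$.

**Claim.** For $1\le j\le t$ we have $h_\Gamma(j)\ge4j$, except that $h_\Gamma(t)$ may equal $4t-1$ when $d=4t$.

Suppose first that $h_\Gamma(2)=8$. Then $\Gamma$ lies on a unique complete intersection $Y$ of two quadrics. A line contains at most two points of $\Gamma$, and a plane at most three. So if $Y$ is not integral, it is the union of a twisted cubic and a line. The points of $\Gamma$ off the cubic then form a monodromy-invariant set of size at most two. Such a set is empty, a contradiction. Hence $Y$ is integral, and the claim follows from $h_Y(j)=4j$ and Bézout's theorem.

Suppose next that $h_\Gamma(2)\ge9$. Say that a subset of $\Gamma$ has type $(p_1,p_2)$ if it has $p_i$ points in $\Gamma_i$. By monodromy, whether a subset imposes independent conditions on quadrics depends only on its type. Any five points are independent and extend to an independent set of nine. By the exchange lemma, type $(4,5)$ is independent, and so is type $(5,4)$ if $d_1\ge5$.

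The claim is clear for $j\le2$. For $j\ge3$, take a subset of type $(2j,2j)$ and a point $p$ in it. Split the other points into blocks of type $(4,4)$ and one further block. This last block is chosen so that, together with $p$, it has type $(2,2)$ or $(4,4)$. A block of three points lies on a plane missing $p$, and every other block lies on a quadric missing $p$. The product of these forms has degree $j$. So the subset imposes independent conditions in degree $j$, which proves the claim.

Put $\delta=1$ if $d=4t$, and $\delta=0$ otherwise. Note that $\delta=1$ forces $t\ge3$. Since $h_C(j)-h_C(j-1)\ge h_\Gamma(j)$, the claim gives
$$h_C(t)\ge2t(t+1)+1-\delta+(h_C(2)-13)>td_1+1 .$$
Now (17) gives
$$N\le t(d_1+d_2-2t-2)+1+\delta-(h_C(2)-13).$$

If $d_1=2t$, the right side is less than $t(d_2-1)=B(d_1,d_2)$, which is impossible. So $d_1=2t+1$ and $N\le t(d_2-1)+1$. This is less than $td_2$, so $d_2$ is odd and all the inequalities above are equalities.

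In particular $h_C(2)=13$, so $C$ lies on an integral complete intersection of two quadrics. Also $h_{C_1}(t)=td_1+1$. So the $t$-th Veronese image of $C_1$ is a rational normal curve, and $C_1$ is smooth and rational.

Finally, consider the linear system cut on $X_2$ by the forms of degree $t$ through $C_1$. It consists of $N$ fixed points, one over each point of $C_1\cap C_2$, plus a series of degree $t-1$ and dimension $t-1\ge1$. So $X_2\cong\mathbb P^1$, and this series is very ample.

At each point of $C_1\cap C_2$, a general such form meets $C_2$ with multiplicity one, so $C_2$ is smooth there. Away from these points, the embedding of $X_2$ by the series factors through $C_2$, so $C_2$ is smooth there too. We are in case 2. ∎
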